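\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ddc}{dd^c}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\dsh}{\mathrm{DSH}}
\newcommand{\ho}{\widehat\omega}

\title[A short proof of exponential mixing]{A short proof of exponential mixing for automorphisms of compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an automorphism of a compact K\"ahler manifold whose action on cohomology is simple. We give a short proof of Wu's theorem that the equilibrium measure of $f$ mixes d.s.h.\ observables exponentially fast, with the rate prescribed by the action on cohomology. The main step is one application of Stokes' formula to a Green form of the diagonal.
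\end{abstract}

\maketitle

\noindent{\bf Classification AMS 2020}: 37F80, 32H50, 32U40.

\section{Introduction and main results}

Consider an automorphism $f$ of a connected compact K\"ahler manifold $(X,\omega)$ of dimension $k$. For $0\leq q\leq k$, its \textit{dynamical degree} $d_q$ is the spectral radius of $f^*$ on $H^{q,q}(X,\R)$. Throughout the paper, one degree $d_p$ is assumed to exceed all the others, and to be the only eigenvalue of maximal modulus on $H^{p,p}$, counting multiplicity. As $d_0=d_k=1$, we have $1\leq p\leq k-1$. A number $\delta<d_p$ will be called \textit{admissible} if it is larger than $d_{p-1}$, $d_{p+1}$ and the moduli of the remaining eigenvalues on $H^{p,p}$.

Dinh and Sibony \cite{DS-super} attach to $f$ two positive closed \textit{Green currents} $T_+$ and $T_-$, of bidegrees $(p,p)$ and $(k-p,k-p)$, with $f^*T_+=d_pT_+$ and $f_*T_-=d_pT_-$. We normalize them by $\{T_+\}\smile\{T_-\}=1$. Their intersection $\mu=T_+\wedge T_-$ is an invariant probability measure, the \textit{equilibrium measure}. We are interested in the correlations
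$$C_n(\varphi,\psi):=\lp\mu,(\varphi\circ f^n)\psi\rp-\lp\mu,\varphi\rp\lp\mu,\psi\rp .$$
A function $\varphi$ is \textit{quasi-p.s.h.}\ if it is locally the sum of a plurisubharmonic function and a smooth function, and \textit{$\omega$-p.s.h.}\ if moreover $\ddc\varphi\geq-\omega$. The first statement we prove is \cite[Theorem 1.1]{Wu}.

\begin{theorem}\label{main}
For each admissible $\delta$ there is a constant $c>0$ such that
$$|C_n(\varphi,\psi)|\leq c\,(d_p/\delta)^{-n/2}\max\{1,\|\varphi\|_{L^\infty}\}\max\{1,\|\psi\|_{L^\infty}\}$$
for all $n\geq0$ and all bounded $\omega$-p.s.h.\ functions $\varphi,\psi$.
\end{theorem}

In \cite{Wu} the bound is printed with $\|\varphi\|_{L^\infty}\|\psi\|_{L^\infty}$. The two versions agree when these norms are at least $1$. For arbitrarily small norms the printed version is false, so this adjustment is needed; see Remark \ref{small}.

A \textit{d.s.h.}\ function is a difference of two quasi-p.s.h.\ functions, defined outside a pluripolar set. Its norm is $\|\varphi\|_\dsh:=|\int\varphi\,\omega^k|+\min\|R^\pm\|$, where $R^\pm$ run over the positive closed currents with $\ddc\varphi=R^+-R^-$. The second statement is \cite[Theorem 1.2]{Wu}, with the dependence on the observables made explicit.

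\begin{theorem}\label{second}
For each admissible $\delta$ there is a constant $c>0$ such that
$$|C_n(\varphi,\psi)|\leq c\,(d_p/\delta)^{-n/2}\|\varphi\|_\dsh\|\psi\|_\dsh$$
for all $n\geq 0$ and all d.s.h.\ functions $\varphi,\psi$.
\end{theorem}

On a surface, positive entropy means $d_1>1$, and the eigenvalues on $H^{1,1}$ other than $d_1$ then have modulus at most $1$, see \cite{Cantat,DS-mix}. This gives the following case.

\begin{corollary}
For an automorphism of positive entropy of a compact K\"ahler surface, Theorem \ref{second} holds with $p=1$ and any $1<\delta<d_1$.
\end{corollary}

Exponential mixing for H\"older observables is due to Dinh--Sibony \cite{DS-mix}, after Dinh's work on H\'enon maps \cite{Dinh}. It was extended to all orders by Bianchi--Dinh \cite{BD}, and to all orders and d.s.h.\ observables by Vergamini--Wu \cite{VW}. The proofs in \cite{DS-mix,Wu,VW} study the convergence of the iterates of the diagonal under the map $(f^{-1},f)$ of $X\times X$. They rest on an exponential estimate for H\"older continuous super-potentials. For non-smooth observables they also need a regularization with quantitative bounds. This last point is delicate: the arXiv version of \cite{VW} corrects one such bound in \cite{Wu}, and obtains its rate for $\delta$ above a threshold that depends on a H\"older exponent.

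The proof of Theorem \ref{main} below needs neither the dynamics of the product map, nor H\"older estimates, nor quantitative regularization, and it covers every admissible $\delta$. By Stokes' formula, a correlation is a finite sum of products of integrals over $X$, plus an integral against a Green form of the diagonal. The point is that the second integral can be estimated in absolute value. Positivity bounds it by the masses of two positive closed forms, and these masses decay for cohomological reasons. No derivative of the observables appears in the constants, so the estimate passes to monotone limits.

The individual tools have predecessors. The Green form is that of Gillet--Soul\'e \cite{GS}. Lemma \ref{speed} is a form of the convergence estimate in \cite[Section 4.2]{DS-super}. Lemma \ref{kernel} follows the criterion for bounded super-potentials of Dinh--Nguy\^en--Vu \cite[Section 2]{DNV}. Lemma \ref{square} is the two-function case of an inequality in \cite{VW}, which descends from \cite{Dinh,Wu}. Sharing the iterates between $f$ and $f^{-1}$ comes from \cite{Dinh}, and the truncation leading to Theorem \ref{second} is the one in \cite{Wu}. All three lemmas are proved here.

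We fix an admissible $\delta$ and put $\rho:=\delta/d_p<1$. Constants implied by $\lesssim$ and $O(\cdot)$ depend only on $X,\omega,f,\delta$ and on auxiliary forms that have been fixed.

\section{Green currents and a Green form of the diagonal}

Positivity is meant in the strong sense. The mass $\|V\|$ of a real current $V$ of order $0$ and bidimension $(q,q)$ is the supremum of $\lp V,\Phi\rp$ over the smooth forms with $\pm\Phi\leq\omega^q$. If $V$ is positive, it equals $\lp V,\omega^q\rp$. If $V$ is also closed, it depends only on the class $\{V\}$ and is comparable to the norm of this class.

Put $L_+:=d_p^{-1}f^*$ and $L_-:=d_p^{-1}f_*$. The operator $f_*$ on $H^{k-q,k-q}$ is the transpose of $f^*$ on $H^{q,q}$. Hence our hypotheses are symmetric under the exchange of $(f,p,+)$ with $(f^{-1},k-p,-)$. Since $d_{p\pm1}<\delta$, positive closed currents $R_+$ of bidegree $(p+1,p+1)$ and $R_-$ of bidegree $(k-p+1,k-p+1)$ satisfy
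\begin{equation}\label{mass}
\|L_\pm^nR_\pm\|\lesssim\rho^n\|R_\pm\|.
\end{equation}

From the construction of $\mu$ we retain the following limits, valid for smooth real closed forms $\alpha$ and $\beta$ of bidegrees $(p,p)$ and $(k-p,k-p)$:
\begin{equation}\label{limits}
\begin{aligned}
L_+^n\alpha&\to\lp T_-,\alpha\rp T_+, &\qquad L_+^n\alpha\wedge T_-&\to\lp T_-,\alpha\rp\mu,\\
L_-^n\beta&\to\lp T_+,\beta\rp T_-, &\qquad T_+\wedge L_-^n\beta&\to\lp T_+,\beta\rp\mu.
\end{aligned}
\end{equation}
The left column is the convergence to the Green currents. The right column follows from it, because $T_\pm$ have continuous super-potentials and so the product with $T_\pm$ is continuous. See \cite[Sections 3.3, 4.2, 4.4]{DS-super}. No speed is assumed in \eqref{limits}. In particular, the smooth positive closed forms
$$S_n^+:=\|T_-\|^{-1}L_+^n(\omega^p)\quad\text{and}\quad S_n^-:=\|T_+\|^{-1}L_-^n(\omega^{k-p})$$
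have bounded masses and tend to $T_+$ and $T_-$, and $\mu=\lim_{l}\lim_{m}S_l^+\wedge S_m^-$.

\begin{lemma}\label{speed}
Fix $\alpha$ as above. Let $V$ be a real $(k-p,k-p)$-current of order $0$ such that $\ddc V\geq-R$ for a positive closed current $R$. Then $a_n:=\lp V,L_+^n\alpha\rp$ has a limit $a_\infty$, and
$$|a_n|\lesssim\|V\|+\|R\|,\qquad |a_n-a_\infty|\lesssim\rho^n(\|V\|+\|R\|).$$
The same holds for $\lp V,L_-^n\beta\rp$ when $V$ has bidegree $(p,p)$.
\end{lemma}

\begin{proof}
We may assume $\|V\|+\|R\|\leq1$. The characteristic polynomial of $L_+$ on $H^{p,p}(X,\R)$ is $P(t)=(t-1)(t-\lambda_2)\cdots(t-\lambda_h)$ with $|\lambda_j|<\rho$. By the Cayley--Hamilton theorem and the $\ddc$-lemma, $P(L_+)\alpha=\ddc\xi$ for a smooth form $\xi$. Now $\ddc V$ is the difference of the positive closed currents $\ddc V+R$ and $R$, both of mass $\|R\|$. So, if $\sigma$ denotes the shift on sequences, \eqref{mass} gives
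$$(P(\sigma)a)_n=\lp V,L_+^n\ddc\xi\rp=\lp L_-^n\ddc V,\xi\rp=O(\rho^n).$$
Also, $a_0,\dots,a_h$ are $O(1)$. If $|\lambda|<\rho$ and a sequence satisfies $x_0=O(1)$ and $x_{n+1}-\lambda x_n=O(\rho^n)$, then
$$x_n=\lambda^nx_0+\sum_{j<n}\lambda^{n-1-j}(x_{j+1}-\lambda x_j)=O(\rho^n).$$
We can therefore remove the factors $\sigma-\lambda_j$ one at a time, and get $a_{n+1}-a_n=O(\rho^n)$. Summation gives both estimates. The last assertion follows by symmetry.
\end{proof}

We turn to the diagonal $\Delta\subset X\times X$. Choose smooth real closed forms $\alpha_1,\dots,\alpha_h$ and $\beta_1,\dots,\beta_h$ whose classes are dual bases of $H^{p,p}(X,\R)$ and $H^{k-p,k-p}(X,\R)$. Thus
\begin{equation}\label{one}
\sum_j\lp T_+,\beta_j\rp\lp T_-,\alpha_j\rp=\{T_+\}\smile\{T_-\}=1.
\end{equation}
By the K\"unneth formula, $[\Delta]$ is cohomologous to a smooth real closed $(k,k)$-form $\theta(x,y)$ whose component of bidegree $(k-p,k-p)$ in $x$ is $\sum_j\beta_j(x)\wedge\alpha_j(y)$.

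Let $\pi:Z\to X\times X$ be the blow-up along $\Delta$, with exceptional divisor $E$, and let $\Pi_1,\Pi_2:Z\to X$ be the induced projections. We use these classical facts, see \cite[1.3.6]{GS} and \cite[Section 2.1]{DS-super}. The manifold $Z$ is K\"ahler. The maps $\Pi_i$ and their restrictions to $E$ are submersions. There is a smooth real closed $(k-1,k-1)$-form $\eta$ on $Z$ such that $[E]\wedge\eta$ is cohomologous to $\pi^*\theta$ and $\pi_*([E]\wedge\eta)=[\Delta]$.

Write $[E]=\gamma+\ddc u$ with $\gamma$ smooth and $u\leq-1$. Fix a K\"ahler form $\ho\geq\gamma$ on $Z$, so that $\ddc u\geq-\ho$. By the $\ddc$-lemma, $\gamma\wedge\eta-\pi^*\theta=\ddc\zeta$ for a smooth real form $\zeta$. The \textit{Green form} $K:=u\eta+\zeta$ then satisfies
\begin{equation}\label{green}
\ddc\pi_*K=[\Delta]-\theta\qquad\text{and}\qquad\pm K\lesssim|u|\,\ho^{k-1}.
\end{equation}
For smooth positive closed forms $R,S$ on $X$ whose bidegrees add up to $(k+1,k+1)$, define
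$$I(R,S):=\int_Z|u|\,\ho^{k-1}\wedge\Pi_1^*R\wedge\Pi_2^*S.$$

\begin{lemma}\label{kernel}
For smooth positive closed forms $R$ of the appropriate bidegree, we have $I(R,S_n^-)\lesssim\|R\|$ and $I(S_n^+,R)\lesssim\|R\|$, uniformly in $n$.
\end{lemma}

\begin{proof}
The two proofs are the same, so let $R$ have bidegree $(p+1,p+1)$. Set
$$V:=(\Pi_2)_*(u\,\ho^{k-1}\wedge\Pi_1^*R)\quad\text{and}\quad R':=(\Pi_2)_*(\ho^{k}\wedge\Pi_1^*R).$$
Then $V$ is a negative $(p,p)$-current, $R'$ is positive and closed, and $\ddc V\geq-R'$. Moreover,
$$\|V\|+\|R'\|=\Big\lp R,(\Pi_1)_*\big(|u|\,\ho^{k-1}\wedge\Pi_2^*\omega^{k-p}+\ho^k\wedge\Pi_2^*\omega^{k-p-1}\big)\Big\rp.$$
Near a point of $E$ there are coordinates $(x,w)$ in which $\Pi_1(x,w)=x$, $E=\{w_1=0\}$ and $|u|\lesssim1+|\log|w_1||$. So $u$ has bounded integrals on the fibers of $\Pi_1$, and the fixed form paired with $R$ above is bounded. Hence $\|V\|+\|R'\|\lesssim\|R\|$. Since $I(R,S_n^-)=-\lp V,S_n^-\rp$, it remains to apply Lemma \ref{speed} with $\beta=\omega^{k-p}$.
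\end{proof}

\section{Exponential mixing of $\mu$}

For a smooth function $\varphi$ on $X$, put $\Omega_\varphi:=4\omega+\ddc(2\varphi+\varphi^2/2)$. This closed form is cohomologous to $4\omega$, whatever $\varphi$ is.

\begin{lemma}\label{square}
Let $\varphi,\psi$ be smooth $\omega$-p.s.h.\ functions with $|\varphi|,|\psi|\leq1$. Then $\Omega_\varphi,\Omega_\psi$ are positive, and on $X\times X$ we have
$$\pm\ddc\big(\varphi(x)\psi(y)\big)\leq\Omega_\varphi(x)+\Omega_\psi(y).$$
\end{lemma}

\begin{proof}
First, $\Omega_\varphi=4\omega+(2+\varphi)\ddc\varphi+d\varphi\wedge d^c\varphi\geq\omega$, and likewise for $\psi$. Next, with $\varphi=\varphi(x)$ and $\psi=\psi(y)$, the form $\Omega_\varphi(x)+\Omega_\psi(y)\pm\ddc(\varphi\psi)$ equals
$$\big[4\omega(x)+(2+\varphi\pm\psi)\ddc\varphi\big]+\big[4\omega(y)+(2+\psi\pm\varphi)\ddc\psi\big]+d(\varphi\pm\psi)\wedge d^c(\varphi\pm\psi).$$
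The coefficients of $\ddc\varphi$ and $\ddc\psi$ lie in $[0,4]$, so all three terms are positive.
\end{proof}

We can now prove the key estimate.

\begin{proposition}\label{key}
For $\varphi,\psi$ as in Lemma \ref{square} and integers $r,s\geq0$, we have
$$|C_{r+s}(\varphi,\psi)|\lesssim\rho^r+\rho^s,$$
with a constant independent of $\varphi,\psi,r,s$.
\end{proposition}

\begin{proof}
Write $\varphi_r:=\varphi\circ f^r$, $\psi_s:=\psi\circ f^{-s}$ and $\Phi(x,y):=\varphi_r(x)\psi_s(y)$. Take $l,m\geq0$, and put $S^+:=S^+_{r+l}$ and $S^-:=S^-_{s+m}$. Testing the identity in \eqref{green} on the smooth form $\Phi(x,y)\,S^+(x)\wedge S^-(y)$ gives
\begin{equation}\label{stokes}
\int_X\varphi_r\psi_s\,S^+\wedge S^--\sum_j\lp S^+,\varphi_r\beta_j\rp\lp S^-,\psi_s\alpha_j\rp=\int_ZK\wedge\pi^*\ddc\Phi\wedge\Pi_1^*S^+\wedge\Pi_2^*S^-.
\end{equation}
The other components of $\theta$ contribute nothing, for bidegree reasons.

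Pulling back Lemma \ref{square} by $(f^r,f^{-s})$, we get
$$\pm\ddc\Phi\leq\big((f^r)^*\Omega_\varphi\big)(x)+\big((f^s)_*\Omega_\psi\big)(y).$$
Two-sided bounds can be multiplied: if $\pm A\leq A'$ and $\pm B\leq B'$, then $\pm A\wedge B\leq A'\wedge B'$, as one sees by adding two of the products $(A'\pm A)\wedge(B'\pm B)$. So, by the bound on $K$ in \eqref{green}, the right side of \eqref{stokes} is at most a constant times $I(R_+,S^-)+I(S^+,R_-)$ in absolute value, where
\begin{align*}
R_+&:=(f^r)^*\Omega_\varphi\wedge S^+=L_+^r(\Omega_\varphi\wedge S_l^+),\\
R_-&:=(f^s)_*\Omega_\psi\wedge S^-=L_-^s(\Omega_\psi\wedge S_m^-).
\end{align*}
The positive closed forms $\Omega_\varphi\wedge S_l^+$ and $\Omega_\psi\wedge S_m^-$ have masses $4\|S_l^+\|$ and $4\|S_m^-\|$, which are bounded. Lemma \ref{kernel} and \eqref{mass} now yield
$$I(R_+,S^-)+I(S^+,R_-)\lesssim\|R_+\|+\|R_-\|\lesssim\rho^r+\rho^s.$$
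This is uniform in $l$ and $m$. Letting $m\to\infty$ and then $l\to\infty$ in \eqref{stokes}, we obtain
\begin{equation}\label{split}
\lp\mu,\varphi_r\psi_s\rp=\sum_j\lp T_+,\varphi_r\beta_j\rp\lp T_-,\psi_s\alpha_j\rp+O(\rho^r+\rho^s).
\end{equation}

It remains to evaluate the sum. Apply Lemma \ref{speed} to $V=\varphi T_+$ with $R=\omega\wedge T_+$, and to $V=\psi T_-$ with $R=\omega\wedge T_-$. The limits are given by \eqref{limits}, and the invariance of $T_\pm$ gives
\begin{align*}
\lp T_+,\varphi_r\beta_j\rp&=\lp\varphi T_+,L_-^r\beta_j\rp=\lp T_+,\beta_j\rp\lp\mu,\varphi\rp+O(\rho^r),\\
\lp T_-,\psi_s\alpha_j\rp&=\lp\psi T_-,L_+^s\alpha_j\rp=\lp T_-,\alpha_j\rp\lp\mu,\psi\rp+O(\rho^s).
\end{align*}
By \eqref{one}, the sum in \eqref{split} is $\lp\mu,\varphi\rp\lp\mu,\psi\rp+O(\rho^r+\rho^s)$. The left side of \eqref{split} is $\lp\mu,(\varphi\circ f^{r+s})\psi\rp$ because $\mu$ is invariant. The proposition follows.
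\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Dividing an $\omega$-p.s.h.\ function by a number at least $1$ leaves it $\omega$-p.s.h., so we may assume $|\varphi|,|\psi|\leq1$. Every $\omega$-p.s.h.\ function on $X$ is the pointwise limit of a decreasing sequence of smooth $\omega$-p.s.h.\ functions \cite[Theorem 1]{BK}. Take such sequences $\varphi^{(i)}$ and $\psi^{(i)}$ for $\varphi$ and $\psi$. The compact sets $\{\varphi^{(i)}\geq2\}$ decrease to the empty set, so $|\varphi^{(i)}|\leq2$ for large $i$, and likewise for $\psi^{(i)}$. Proposition \ref{key}, applied to $\varphi^{(i)}/2$ and $\psi^{(i)}/2$ with $r=\lfloor n/2\rfloor$ and $s=n-r$, gives $|C_n(\varphi^{(i)},\psi^{(i)})|\lesssim\rho^{n/2}$. We conclude by dominated convergence as $i\to\infty$.
\end{proof}

For unbounded observables we use, as in \cite{Wu}, that $\mu$ is \textit{moderate} \cite{DS-super}: there is $\kappa>0$ such that $\lp\mu,e^{\kappa|v|}\rp\lesssim1$ for all $\omega$-p.s.h.\ functions $v$ with $\max v=0$. In particular, pluripolar sets are $\mu$-negligible.

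\begin{proof}[Proof of Theorem \ref{second}]
Up to an additive constant, a d.s.h.\ function $\varphi$ can be written as $c_0\|\varphi\|_\dsh(v^+-v^-)$, where $v^\pm$ are $\omega$-p.s.h.\ with maximum $0$ and $c_0$ depends only on $(X,\omega)$, see \cite[Section 2.2]{DS-super}. Since $C_n$ is bilinear and ignores constants, it suffices to show that $|C_n(\varphi,\psi)|\lesssim\rho^{n/2}$ for $\omega$-p.s.h.\ functions $\varphi,\psi$ with maximum $0$.

For $M\geq1$, the functions $\varphi':=\max\{\varphi,-M\}$ and $\psi':=\max\{\psi,-M\}$ are $\omega$-p.s.h.\ and bounded by $M$. As $\mu$ is moderate, $\varphi'$ and $\psi$ have bounded norms in $L^2(\mu)$, and
$$\|\varphi-\varphi'\|_{L^2(\mu)}^2\lesssim\lp\mu,e^{\kappa(|\varphi|-M)}\rp\lesssim e^{-\kappa M}.$$
The same bound holds for $\psi-\psi'$. By the Cauchy--Schwarz inequality and invariance, $|C_n(v,w)|\leq\|v\|_{L^2(\mu)}\|w\|_{L^2(\mu)}$ for all $v,w\in L^2(\mu)$. Applying Theorem \ref{main} with an admissible $\delta_0<\delta$, we get
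\begin{align*}
|C_n(\varphi,\psi)|&\leq|C_n(\varphi',\psi')|+|C_n(\varphi-\varphi',\psi)|+|C_n(\varphi',\psi-\psi')|\\
&\lesssim M^2(\delta_0/d_p)^{n/2}+e^{-\kappa M/2}.
\end{align*}
For $M=(n+1)^2$ this is $O(\rho^{n/2})$, as required.
\end{proof}

\begin{remark}\label{small}\rm
The maxima in Theorem \ref{main} cannot be replaced by the norms themselves. Since $\mu$ is not a Dirac mass, some smooth function $g$ has variance $C_0(g,g)>0$. Given $n$, the functions $\varphi=\epsilon g$ and $\psi=\epsilon g\circ f^n$ are $\omega$-p.s.h.\ for small $\epsilon>0$, and
$$\frac{C_n(\varphi,\psi)}{\|\varphi\|_{L^\infty}\|\psi\|_{L^\infty}}=\frac{C_0(g,g)}{\|g\|_{L^\infty}^2}$$
does not decay with $n$. The scale-invariant form of the estimate is Theorem \ref{second}.
\end{remark}

\begin{thebibliography}{10}

\bibitem{BD} F. Bianchi and T.-C. Dinh, Exponential mixing of all orders and CLT for automorphisms of compact K\"ahler manifolds, \textit{Adv. Math.} 485 (2026), 110689.

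\bibitem{BK} Z. B\l ocki and S. Ko\l odziej, On regularization of plurisubharmonic functions on manifolds, \textit{Proc. Amer. Math. Soc.} 135 (2007), 2089--2093.

\bibitem{Cantat} S. Cantat, Dynamique des automorphismes des surfaces K3, \textit{Acta Math.} 187 (2001), 1--57.

\bibitem{Dinh} T.-C. Dinh, Decay of correlations for H\'enon maps, \textit{Acta Math.} 195 (2005), 253--264.

\bibitem{DNV} T.-C. Dinh, V.-A. Nguy\^en and D.-V. Vu, Super-potentials, densities of currents and number of periodic points for holomorphic maps, \textit{Adv. Math.} 331 (2018), 874--907.

\bibitem{DS-super} T.-C. Dinh and N. Sibony, Super-potentials for currents on compact K\"ahler manifolds and dynamics of automorphisms, \textit{J. Algebraic Geom.} 19 (2010), 473--529.

\bibitem{DS-mix} T.-C. Dinh and N. Sibony, Exponential mixing for automorphisms on compact K\"ahler manifolds, \textit{Contemp. Math.} 532 (2010), 107--114.

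\bibitem{GS} H. Gillet and C. Soul\'e, Arithmetic intersection theory, \textit{Publ. Math. Inst. Hautes \'Etudes Sci.} 72 (1990), 93--174.

\bibitem{VW} M. Vergamini and H. Wu, Exponential mixing of all orders on K\"ahler manifolds: (quasi-)plurisubharmonic observables, \textit{Math. Z.} 312 (2026), 118; arXiv:2505.04183.

\bibitem{Wu} H. Wu, Exponential mixing property for automorphisms of compact K\"ahler manifolds, arXiv:2005.13319.

\end{thebibliography}

\end{document}
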